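# Syzygies of the cohomology ring of Hilbert schemes of points on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective complex surface. We study the minimal free resolution of $H^*(X^{[n]})$ over the free algebra on its tautological generators. For large $n$, in degrees below the middle and away from explicit transition points, almost all syzygies of a given degree have the same order. Their number is asymptotic to a coefficient of an explicit infinite product. For simply connected $X$, this yields asymptotic formulas for the ranks of the homotopy groups of $X^{[n]}$.

## 1. Introduction

The additive structure of the cohomology of the Hilbert schemes $X^{[n]}$ of points on a smooth projective surface $X$ is well understood. Göttsche [Got] expressed the Betti numbers by an infinite product. Nakajima [Nak] and Grojnowski [Gro] explained this product by identifying $\bigoplus_n H^*(X^{[n]})$ with a Fock space.

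Much is also known about the cup product. Ring generators were found by Ellingsrud and Strømme [ES] for $\mathbb P^2$. For arbitrary $X$, Li, Qin and Wang [LQW1, LQW2], building on work of Lehn [Leh], found two sets of generators, $G_k(\gamma,n)$ and $B_k(\gamma,n)$. They showed in [LQW3] that the stable ring is free. Descriptions of the product itself were given by Lehn and Sorger [LS2] for numerically trivial canonical class, and by Costello and Grojnowski [CG] and Li and Shi [LiS] in general.

These descriptions do not say how many relations are needed among the generators, nor in which degrees. For the affine plane, Lehn and Sorger [LS1] gave a complete but redundant set of relations. Bianchi, Christgau and Pedersen [BCP] located the relations of lowest degree in that case and computed minimal presentations for $n\le 10$. We know of no published results on the higher syzygies.

In this paper, we treat the relations and all higher syzygies together, for every surface. Let $\Lambda$ be the free supercommutative algebra on symbols corresponding to the classes $G_k(\gamma,n)$ of positive degree (see Definition 2.3), and put
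$$\beta_{i,d}(n)=\dim \operatorname{Tor}_i^{\Lambda}\big(H^*(X^{[n]}),\mathbb Q\big)_d. \tag{1.1}$$
Thus $\beta_{1,d}(n)$ counts the minimal relations of cohomological degree $d$, and $\beta_{i,d}(n)$ counts the minimal syzygies of order $i$ and degree $d$. Below the middle degree $2n$, the generators $B_k(\gamma,n)$ give the same numbers.

Let $b_1,b_2$ be the first two Betti numbers of $X$, and let $\epsilon$ be a symbol with $\epsilon^2=1$. For $m\ge1$, define $f_m(n,d)$ to be the coefficient of $\epsilon^d\,y^{md-2(m-1)n}$ in
$$y^{m(m-1)}\prod_{j\ge1,\ m\nmid j}\frac{(1+\epsilon y^{2j-m})^{b_1}(1+\epsilon y^{2j+m})^{b_1}}{(1-y^{2j})^{b_2+2}}. \tag{1.2}$$
Put $c=b_1+b_2+2$ and
$$s_i=1-\frac1{i(i+1)},\qquad\text{so that}\qquad s_1,s_2,s_3,s_4,\ldots=\tfrac12,\ \tfrac56,\ \tfrac{11}{12},\ \tfrac{19}{20},\ldots$$

Our main result says that the resolution is asymptotically pure.

**Theorem 1.3.** *Let $X$ be a smooth projective complex surface, let $i\ge1$, and let $s_i<s<s_{i+1}$. Let $n\to\infty$ and $d/2n\to s$, with $d$ even if $b_1=0$. Then for some $\delta>0$,*
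$$\beta_{i,d}(n)=\big(1+O(e^{-\delta\sqrt n})\big)f_{i+1}(n,d),\qquad \sum_{j\ne i}\beta_{j,d}(n)=O(e^{-\delta\sqrt n})\,\beta_{i,d}(n).$$
*Moreover,*
$$\log\beta_{i,d}(n)\sim\pi\sqrt{\frac{2cn}{3}\cdot\frac{i\,\big((i+1)s-i\big)}{i+1}}.$$

So the relations dominate in degrees between $n$ and $5n/3$, the second syzygies between $5n/3$ and $11n/6$, and so on up to the middle degree. The transition points do not depend on the surface. There are no relations in degrees $d\le n$. The theorem is in the spirit of the asymptotic syzygies of Ein and Lazarsfeld [EL], with $n$ in place of the positivity of a line bundle.

It has the following topological consequence.

**Theorem 1.4.** *Assume that $X$ is simply connected. Let $i\ge1$ and $s_i<s<s_{i+1}$. Let $n\to\infty$ and $k/2n\to s$, with $k\equiv i \pmod 2$. Then for some $\delta>0$,*
$$\operatorname{rk}\pi_k(X^{[n]})=\big(1+O(e^{-\delta\sqrt n})\big)f_{i+1}(n,k+i),$$
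$$\operatorname{rk}\pi_{k\pm1}(X^{[n]})=O(e^{-\delta\sqrt n})\operatorname{rk}\pi_k(X^{[n]}).$$

For example, let $M$ be a hyperkähler manifold of $K3^{[n]}$ type. If $k$ is odd and $k/n$ tends to a number in $(1,5/3)$, then the rank of $\pi_k(M)$ is asymptotic to the coefficient of $q^{k-n}$ in $\prod_{j\ge1}(1+q^j)^{24}$.

Both theorems come from a statement valid for every $n$ and $d$.

**Theorem 1.5.** *Let $X$ be a smooth projective complex surface, and let $n,d\ge0$.*

(i) *There are nonnegative integers $r_0=0,r_1,r_2,\ldots$ such that $f_{i+1}(n,d)=\beta_{i,d}(n)+r_i+r_{i+1}$ for all $i\ge0$. In particular, for $i\ge1$,*
$$f_{i+1}(n,d)-f_i(n,d)-f_{i+2}(n,d)\ \le\ \beta_{i,d}(n)\ \le\ f_{i+1}(n,d).$$

(ii) *If $m\ge 1$ and $md-2(m-1)n<m(m-1)-b_1\lfloor (m-1)^2/4\rfloor$, then $\beta_{i,d}(n)=0$ for all $i\ge m-1$.*

We do not determine the integers $r_i$. In particular, we obtain neither the exact values of all the $\beta_{i,d}(n)$ nor their asymptotics at the transition points.

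Theorem 1.5 is proved in Section 3, after the preliminaries of Section 2. The idea is to pass to homology and to consider all $n$ at once. The total homology is a polynomial superalgebra, on which the generators act to leading order by derivations. We resolve it by inverting, one after another, the variables dual to $\mathfrak q_1(1_X),\mathfrak q_2(1_X),\ldots$. Once the $m$-th variable is inverted, the derivations become, again to leading order, the partial derivatives in the variables of index divisible by $m$. The remaining variables produce (1.2). The resolution is a Cousin complex (cf. [Kem]), and our use of it follows the pattern of the chromatic resolution of Miller, Ravenel and Wilson [MRW]. Theorems 1.3 and 1.4 are deduced in Section 4.

**Conventions:** The surface $X$ is connected. Cohomology has rational coefficients, and degrees are real cohomological degrees. We write $|\gamma|$ for the degree of a homogeneous class $\gamma$. Tensor products, brackets, derivations and transposes follow the Koszul sign rule. We fix a homogeneous basis $S$ of $H^*(X)$ containing $1_X$.

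## 2. Results from [Nak, Gro, LQW1, LQW2]

This section collects the facts about Hilbert schemes that we need, and sets up the Koszul complex.

**Definition 2.1.** (i) Put $\mathbb H_n=H^*(X^{[n]})$ and $\mathbb H=\bigoplus_{n\ge0}\mathbb H_n$, and let $|0\rangle=1\in\mathbb H_0$. For $j\ge1$ and $\alpha\in H^*(X)$, let $\mathfrak q_j(\alpha)\in\operatorname{End}(\mathbb H)$ be Nakajima's creation operator. It raises $n$ by $j$ and the degree by $2j-2+|\alpha|$.

(ii) Let $\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme, and let $p_1,p_2$ be the two projections. For $k\ge0$, let $G_k(\gamma,n)$ be the component of degree $2k+|\gamma|$ of
$$p_{1*}\big(\operatorname{ch}(\mathcal O_{\mathcal Z_n})\cdot p_2^*\operatorname{td}(X)\cdot p_2^*\gamma\big).$$
Let $\mathfrak G_k(\gamma)\in \operatorname{End}(\mathbb H)$ be the operator which multiplies $\mathbb H_n$ by $G_k(\gamma,n)$.

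Note that $G_0(1_X,n)=n$ and $\mathfrak G_k(\gamma)|0\rangle=0$.

**Theorem 2.2.** (i) *The operators $\mathfrak q_j(\alpha)$, with $j\ge1$ and $\alpha\in S$, supercommute. Applying them to $|0\rangle$ identifies the free supercommutative algebra on these symbols with the vector space $\mathbb H$.*

(ii) *For $j_0,\ldots,j_k\ge1$ and $\gamma,\alpha_0,\ldots,\alpha_k\in H^*(X)$,*
$$[\cdots[\mathfrak G_k(\gamma),\mathfrak q_{j_0}(\alpha_0)],\cdots,\mathfrak q_{j_k}(\alpha_k)]=(-1)^kj_0\cdots j_k\cdot\mathfrak q_{j_0+\cdots+j_k}(\gamma\alpha_0\cdots\alpha_k).$$

(iii) *The classes $G_k(\gamma,n)$, with $0\le k<n$ and $\gamma\in S$, generate the ring $\mathbb H_n$.*

Part (i) is from [Nak, Gro]. Parts (ii) and (iii) are from [LQW1]; they are stated in this form in [LQW2], Theorems 2.16 (vi) and 3.19.

**Definition 2.3.** (i) Let $T$ be the set of pairs $(k,\gamma)\ne(0,1_X)$ with $k\ge0$ and $\gamma\in S$. Let $V$ be the graded vector space with basis $g_{k,\gamma}$, $(k,\gamma)\in T$, where $g_{k,\gamma}$ has degree $2k+|\gamma|$. Let $\Lambda$ be the free supercommutative algebra on $V$. We make $\mathbb H_n$ a $\Lambda$-module through the surjection $g_{k,\gamma}\mapsto G_k(\gamma,n)$.

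(ii) Let $\Theta$ be the free supercommutative algebra on symbols $\theta_{k,\gamma}$, $(k,\gamma)\in T$, where the parity of $\theta_{k,\gamma}$ is opposite to that of $\gamma$. Let $M$ be a $\Lambda$-module in which each element is killed by all but finitely many $g_{k,\gamma}$. The *Koszul complex* of $M$ is
$$K(M)=\Theta\otimes M\qquad\text{with differential}\qquad \sum_{(k,\gamma)\in T}\theta_{k,\gamma}\,g_{k,\gamma}.$$
Its $i$-th term consists of the elements containing exactly $i$ factors $\theta$.

The functor $K$ is exact. On the dual module $\mathbb H_n^\vee=H_*(X^{[n]})$, the element $g_{k,\gamma}$ lowers the homological degree by $2k+|\gamma|$. We therefore give $\theta_{k,\gamma}$ the degree $2k+|\gamma|$, so that the differential preserves degrees. The part $K(\mathbb H_n^\vee)_d$ of degree $d$ is finite-dimensional. It is dual to the complex obtained by tensoring $\mathbb H_n$ with the Koszul resolution of $\mathbb Q$ over $\Lambda$, in degree $d$. Hence
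$$\beta_{i,d}(n)=\dim H^i\big(K(\mathbb H_n^\vee)_d\big). \tag{2.4}$$

**Remark 2.5.** For $k<n$, the class
$$B_k(\gamma,n)=\frac{1}{(n-k-1)!}\,\mathfrak q_{k+1}(\gamma)\mathfrak q_1(1_X)^{n-k-1}|0\rangle$$
equals $(-1)^k(k+1)!\,G_k(\gamma,n)$ plus a polynomial in the $G_{k'}(\gamma',n)$ with $k'<k$, by Lemma 3.20 of [LQW2]. So replacing these $G$'s by the $B$'s changes the map $\Lambda\to\mathbb H_n$ by a graded automorphism of $\Lambda$. The generators with $k\ge n$ play no role in degrees less than $2n$.

Also, the number of relations of degree $d$ in a minimal presentation of $\mathbb H_n$ is $\beta_{1,d}(n)$ minus the number of redundant generators of degree $d$. The latter is at most $\dim H^*(X)$.

We shall use the following standard lemma twice.

**Lemma 2.6.** *Let $C^0\to C^1\to\cdots$ be a finite-dimensional complex with a finite filtration by subcomplexes. Then there are nonnegative integers $\rho_0=0,\rho_1,\ldots$ such that*
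$$\dim H^i(\operatorname{gr}C)=\dim H^i(C)+\rho_i+\rho_{i+1}.$$
*In particular, if $H^i(\operatorname{gr}C)=0$ for all $i>0$, then $C$ and $\operatorname{gr}C$ have cohomology of the same dimensions.*

*Proof.* Let $\rho_i$ be the rank of $C^{i-1}\to C^i$ minus the rank of the associated graded map. Then $\rho_i\ge 0$, and the formula follows by counting dimensions. $\square$

## 3. A complex for the syzygies of the cohomology ring

In this section, we prove Theorem 1.5. We begin by describing the leading part of the action of $\Lambda$ on homology.

**Definition 3.1.** (i) Let $\mathcal P$ be the free supercommutative algebra on variables $x_j^\alpha$, where $j\ge1$ and $\alpha\in S$. The variable $x_j^\alpha$ has the parity of $\alpha$, *size* $j$, *degree* $2j-2+|\alpha|$, and *length* $1$. The symbols $\theta_{k,\gamma}$ have size $0$. A subscript $n$ denotes the part of size $n$, and a subscript $n,d$ the part of size $n$ and degree $d$. Put
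$$t_j=x_j^{1_X},\qquad x_j=\sum_{\alpha\in S}x_j^\alpha\,\alpha\in\mathcal P\otimes H^*(X).$$
The elements $x_j$ are even.

(ii) For $(k,\gamma)\in T$, let $D_{k,\gamma}$ be the derivation of $\mathcal P$, of the same parity as $\gamma$, determined by
$$D_{k,\gamma}(x_j)=\frac{(-1)^k\,j}{(k+1)!}\sum_{j_0+\cdots+j_k=j}\gamma\,x_{j_0}\cdots x_{j_k}. \tag{3.2}$$
It preserves the size, lowers the degree by $2k+|\gamma|$, and raises the length by $k$.

Extend $\mathfrak q_j$ linearly over $\mathcal P$, and put
$$Q=\sum_{j\ge1}\frac{\mathfrak q_j(x_j)}{j},\qquad E=e^Q|0\rangle\in\prod_{n\ge0}\mathcal P_n\otimes\mathbb H_n.$$
The tensor $E$ pairs each monomial in the $x_j^\alpha$ with a nonzero multiple of the corresponding monomial in the $\mathfrak q_j(\alpha)$. By Theorem 2.2 (i), it identifies $\mathcal P_n$ with $\mathbb H_n^\vee$, preserving degrees. The transpose $\mathfrak f^t$ of an operator $\mathfrak f$ on $\mathbb H_n$ is characterized by $(\mathfrak f^t\otimes1)E=(1\otimes\mathfrak f)E$.

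**Lemma 3.3.** *The operator $\mathfrak G_k(\gamma)^t$ is the sum of $D_{k,\gamma}$ and of operators which raise the length by less than $k$.*

*Proof.* Since $Q$ is even, we have
$$\mathfrak G_k(\gamma)E=e^Q\sum_{r\ge0}\frac1{r!}[\cdots[\mathfrak G_k(\gamma),\underbrace{Q],\cdots,Q]}_{r\text{ times}}|0\rangle. \tag{3.4}$$
By Theorem 2.2 (ii) and (3.2), the operator in the summand with $r=k+1$ is
$$\frac{(-1)^k}{(k+1)!}\sum_{j_0,\ldots,j_k}\mathfrak q_{j_0+\cdots+j_k}(\gamma x_{j_0}\cdots x_{j_k})=\sum_{j\ge 1}\frac{\mathfrak q_j(D_{k,\gamma}x_j)}{j}.$$
So this summand contributes $(D_{k,\gamma}\otimes 1)E$. The displayed operator commutes with $Q$, so the summands with $r>k+1$ vanish. The summand with $r=0$ vanishes as well.

Let $1\le r\le k$. The $r$-fold commutator applied to $|0\rangle$ is a sum of terms $p\otimes v$, where $p$ has length $r$ and $v\in\mathbb H_{n'}$ for some $n'>0$. Such a $v$ is a combination of products of $\ell\ge1$ creation operators applied to $|0\rangle$. Now
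$$\mathfrak q_j(\alpha)E=j\,\frac{\partial E}{\partial x_j^\alpha}.$$
Hence this summand of (3.4) is obtained from $E$ by applying operators of the form $p$ times $\ell\geq 1$ partial derivatives. These raise the length by $r-\ell<k$. $\square$

The $D_{k,\gamma}$ supercommute, since they are the leading terms of supercommuting operators. From now on, $\mathcal P$ denotes the $\Lambda$-module on which $g_{k,\gamma}$ acts by $D_{k,\gamma}$.

Give $\theta_{k,\gamma}$ the length $-k$. By Lemma 3.3, the differential of $K(\mathbb H_n^\vee)_d$ does not increase the length, and the associated graded complex is $K(\mathcal P)_{n,d}$. By (2.4) and Lemma 2.6,
$$\dim H^i\big(K(\mathcal P)_{n,d}\big)=\beta_{i,d}(n)+\rho_i+\rho_{i+1} \tag{3.5}$$
for some nonnegative integers $\rho_i$ with $\rho_0=0$.

Next, we construct a resolution of $\mathcal P$.

**Definition 3.6.** Put $\mathcal N_1=\mathcal P$. For $m\ge1$, define inductively
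$$\mathcal L_m=\mathcal N_m[t_m^{-1}],\qquad \mathcal N_{m+1}=\mathcal L_m/\mathcal N_m.$$

Explicitly, $\mathcal N_m$ is the quotient of $\mathcal P[t_1^{-1},\ldots,t_{m-1}^{-1}]$ by the sum of the subrings obtained by omitting one of the inverses. It has a basis of monomials in which $t_1,\ldots,t_{m-1}$ have negative exponents and all other variables have nonnegative exponents. For $\mathcal L_m$, the exponent of $t_m$ may be any integer.

A derivation of $\mathcal P$ extends uniquely and compatibly to all these localizations, and supercommuting derivations have supercommuting extensions. Also, $D_{k,\gamma}(x_j)=0$ for $k\ge j$. So $\mathcal N_m$ and $\mathcal L_m$ are $\Lambda$-modules of the kind allowed in Definition 2.3 (ii), and we have exact sequences of $\Lambda$-modules
$$0\to\mathcal N_m\to\mathcal L_m\to\mathcal N_{m+1}\to0. \tag{3.7}$$

Call a basis monomial of $\mathcal L_m$ *reduced* if it involves no variable $x_j^\alpha$ with $m\mid j$, except possibly $t_m$.

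**Lemma 3.8.** *Let $m\ge1$, and put $w=md-2(m-1)n$.*

(i) *The complex $K(\mathcal L_m)_{n,d}$ is finite-dimensional. It is zero if $w<m(m-1)-b_1\lfloor(m-1)^2/4\rfloor$.*

(ii) *The number of reduced monomials in $(\mathcal L_m)_{n,d}$ is $f_m(n,d)$.*

*Proof.* Define the *weight* of a monomial to be $m\cdot\text{degree}-2(m-1)\cdot\text{size}$. Every monomial in $K(\mathcal L_m)_{n,d}$ has weight $w$, and
$$\operatorname{wt}(x_j^\alpha)=2(j-m)+m|\alpha|,\qquad \operatorname{wt}(\theta_{k,\gamma})=m(2k+|\gamma|)>0. \tag{3.9}$$

(i) For $j<m$, we use $t_j^{-1}$ as a variable in place of $t_j$. It has weight $2(m-j)>0$ and occurs at least once in every monomial. The variable $t_m$ has weight $0$. The only other variables of nonpositive weight are the $x_j^\alpha$ with $|\alpha|=1$ and $j\le m/2$. These are odd and finite in number.

Only finitely many variables have weight below any given bound. So there are finitely many monomials of weight $w$ in the variables other than $t_m$. The size then determines the exponent of $t_m$. This proves finite-dimensionality. The smallest possible weight is
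$$\sum_{1\le j<m}2(m-j)-b_1\sum_{1\le j<m/2}(m-2j)=m(m-1)-b_1\lfloor(m-1)^2/4\rfloor.$$

(ii) Deleting the power of $t_m$ from a reduced monomial in $(\mathcal L_m)_{n,d}$ leaves a reduced monomial of weight $w$ whose degree has the parity of $d$.

Conversely, take a reduced monomial without $t_m$ of weight $w$, size $n'$ and degree $d-2h$. Then $mh=(m-1)(n-n')$. So $n-n'=mr$ and $h=(m-1)r$ for a unique integer $r$, and multiplying by $t_m^r$ gives a monomial of size $n$ and degree $d$.

By (3.9) and $b_3=b_1$, the reduced monomials without $t_m$, counted by weight and parity, have the generating series
$$\prod_{1\le j<m}\frac{y^{2(m-j)}}{1-y^{2(m-j)}}\ \prod_{j>m,\ m\nmid j}\frac1{1-y^{2(j-m)}}\ \prod_{j\ge1,\ m\nmid j}\frac{(1+\epsilon y^{2j-m})^{b_1}(1+\epsilon y^{2j+m})^{b_1}}{(1-y^{2j})^{b_2}\,(1-y^{2(j+m)})}.$$
The second product equals $\prod_{m\nmid j}(1-y^{2j})^{-1}$. The first product, together with the factors $(1-y^{2(j+m)})^{-1}$, equals $y^{m(m-1)}\prod_{m\nmid j}(1-y^{2j})^{-1}$. So the series is (1.2). $\square$

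The next proposition is the key step.

**Proposition 3.10.** *For every $m\ge1$, we have $H^p(K(\mathcal L_m))=0$ for $p>0$, and*
$$\dim H^0\big(K(\mathcal L_m)_{n,d}\big)=f_m(n,d).$$

*Proof.* For a monomial of $K(\mathcal L_m)$, let $\nu$ be the exponent of $t_m$ minus the sum of the numbers $k+1$ over its factors $\theta_{k,\gamma}$. Write
$$D_{k,\gamma}=\sum_{j,\alpha}D_{k,\gamma}(x_j^\alpha)\,\frac{\partial}{\partial x_j^\alpha}.$$
By (3.2), each coefficient has length $k+1$. The monomial $t_m^{k+1}$ arises only from $j_0=\cdots=j_k=m$. It therefore occurs only in $D_{k,\gamma}(x^\gamma_{m(k+1)})$, where its coefficient is $(-1)^km/k!$. Every other monomial contains $t_m$ at most $k$ times. Since $(k,\gamma)\ne(0,1_X)$, the variable $x^\gamma_{m(k+1)}$ is not $t_m$.

It follows that the differential of $K(\mathcal L_m)$ does not increase $\nu$, and that the part preserving $\nu$ is
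$$\sum_{(k,\gamma)\in T}\theta'_{k,\gamma}\,\frac{\partial}{\partial x^\gamma_{m(k+1)}},\qquad\text{where}\quad \theta'_{k,\gamma}=\frac{(-1)^km}{k!}\,t_m^{k+1}\,\theta_{k,\gamma}. \tag{3.11}$$
Since $t_m$ is invertible on $\mathcal L_m$, we may use the $\theta'_{k,\gamma}$ in place of the $\theta_{k,\gamma}$.

As $(k,\gamma)$ runs over $T$, the variable $x^\gamma_{m(k+1)}$ runs exactly once over the variables excluded from reduced monomials. So (3.11) defines the de Rham complex of the free supercommutative algebra on these variables, tensored with the span of the reduced monomials.

This de Rham complex has only the constants as cohomology. Indeed, the bracket of (3.11) with $\sum x^\gamma_{m(k+1)}\,\partial/\partial\theta'_{k,\gamma}$ is the operator which counts the factors $x^\gamma_{m(k+1)}$ and $\theta'_{k,\gamma}$.

Thus the cohomology of the associated graded complex lies in $H^0$ and has the reduced monomials as a basis. The proposition now follows from Lemmas 2.6 and 3.8. $\square$

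*Proof of Theorem 1.5.* Put $\mathbb F_m=H^0(K(\mathcal L_m))$. Splicing the sequences (3.7) gives a resolution
$$0\to\mathcal P\to\mathcal L_1\to\mathcal L_2\to\mathcal L_3\to\cdots.$$
By Proposition 3.10, the $\mathcal L_m$ have no higher Koszul cohomology. Hence $H^i(K(\mathcal P))$ is the cohomology at $\mathbb F_{i+1}$ of the complex
$$0\to\mathbb F_1\to\mathbb F_2\to\mathbb F_3\to\cdots. \tag{3.12}$$

(i) Let $\rho'_i$ be the rank of $(\mathbb F_i)_{n,d}\to(\mathbb F_{i+1})_{n,d}$, with $\rho'_0=0$. Then
$$f_{i+1}(n,d)=\dim H^i\big(K(\mathcal P)_{n,d}\big)+\rho'_i+\rho'_{i+1}.$$
By (3.5), the first assertion holds with $r_i=\rho_i+\rho'_i$. Applied to $i-1$ and $i+1$, it gives $r_i\le f_i(n,d)$ and $r_{i+1}\le f_{i+2}(n,d)$. The inequalities follow.

(ii) By (3.7) and Proposition 3.10, the connecting map
$$H^p(K(\mathcal N_{j+1}))\to H^{p+1}(K(\mathcal N_j))$$
is surjective for all $p\ge0$ and $j\geq 1$. So for $i\ge m-1$, the space $H^i(K(\mathcal P))$ is a quotient of $H^{i-m+1}(K(\mathcal N_m))$. Under the hypothesis, $K(\mathcal N_m)_{n,d}\subset K(\mathcal L_m)_{n,d}=0$ by Lemma 3.8 (i). Now apply (3.5). $\square$

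**Example 3.13.** Let $X$ be a K3 surface and $n=3$. In degrees $0<d\le6$, the nonzero values of $f_m(3,d)$ are
$$f_2(3,4)=1,\qquad f_2(3,6)=300,\qquad f_3(3,6)=1.$$
The parts of $\Lambda$ of degrees $2$ and $6$ have dimensions $23$ and $2876$. So Theorem 1.5 (i) gives $b_6(X^{[3]})=2876-23-300+1=2554$, in agreement with Göttsche's formula.

## 4. Growth of the syzygies and of the homotopy groups

In this section, we compare the sizes of the terms of (3.12) and prove Theorems 1.3 and 1.4.

We use the following Tauberian theorem of Hardy and Ramanujan [HR]. Suppose that $a_r\ge0$ and that $\log\sum_{r\ge0}a_re^{-r\tau}\sim\kappa/\tau$ as $\tau\to0^+$, with $\kappa>0$. Then $\log\sum_{r\le w}a_r\sim2\sqrt{\kappa w}$ as $w\to\infty$.

**Lemma 4.1.** *For $m\ge2$, there is a nondecreasing function $N_m$ with*
$$\log N_m(w)\sim\pi\sqrt{\frac{c\,(m-1)\,w}{3m}}\qquad(w\to\infty)$$
*such that $f_m(n,d)\le N_m(w)$ for $w=md-2(m-1)n$. If $d$ is even or $b_1>0$, then also $f_m(n,d)\ge N_m(w-m-2)$.*

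*Proof.* Remove from (1.2) one factor $(1-y^2)^{-1}$ and, if $b_1>0$, one factor $1+\epsilon y^{m+2}$. Call the result $R(y,\epsilon)$. Write $R(y,1)=\sum_r a_ry^r$ and put $N_m(w)=\sum_{r\le w}a_r$. The $a_r$ are nonnegative, and only finitely many negative $r$ occur.

As $\tau\to0^+$, for every fixed integer $a$,
$$-\sum_{m\nmid j}\log(1-e^{-2j\tau})\sim\frac{m-1}m\cdot\frac{\pi^2}{12\tau},\qquad \sum_{m\nmid j}\log(1+e^{-(2j+a)\tau})\sim\frac{m-1}m\cdot\frac{\pi^2}{24\tau}.$$
So the Tauberian theorem applies with $\kappa=\pi^2c\,(m-1)/(12m)$, and gives the growth of $N_m$.

Every term $\epsilon^py^r$ of (1.2) has $r\equiv mp \pmod 2$, and $w\equiv md\pmod 2$. Hence $f_m(n,d)$ is the sum of the coefficients of $\epsilon^dy^r$, over $r\le w$, in $(1-y^2)$ times the series (1.2).

If $b_1=0$, this sum is $N_m(w)$ for even $d$ and $0$ for odd $d$. If $b_1>0$, each term of $R$ acquires the parity of $d$ after multiplication by exactly one of $1$ and $\epsilon y^{m+2}$. So the sum lies between $N_m(w-m-2)$ and $N_m(w)$. $\square$

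*Proof of Theorem 1.3.* For $m\ge1$, put
$$\phi_m(s)=\frac{m-1}{m}\,\big(1-m(1-s)\big).$$
Then $\phi_1(s)=0$, and a direct computation gives
$$\phi_{m+1}(s)-\phi_m(s)=s-s_m. \tag{4.2}$$
Since $s_i<s<s_{i+1}$, the number $\phi_{i+1}(s)$ is positive and strictly larger than every other $\phi_m(s)$.

For fixed $m$, the quotient $\big(md-2(m-1)n\big)/2n$ tends to $1-m(1-s)$. By Lemma 4.1,
$$\log f_{i+1}(n,d)\sim\pi\sqrt{\tfrac{2cn}{3}\,\phi_{i+1}(s)}, \tag{4.3}$$
and for every fixed $m$,
$$f_m(n,d)\le\exp\Big(\pi\sqrt{\tfrac{2cn}3\max(\phi_m(s),0)}+o(\sqrt n)\Big). \tag{4.4}$$
For $m=1$, this holds because $f_1(n,d)=0$ when $d>0$.

Choose $m_0\ge i+2$ with $m_0(1-s)>1$. Then $m_0d-2(m_0-1)n\to-\infty$. By Theorem 1.5 (ii), once $n$ is large we have $\beta_{j,d}(n)=0$ for all $j\ge m_0-1$.

By (4.3) and (4.4), there is $\delta>0$ such that
$$f_m(n,d)=O(e^{-\delta\sqrt n})\,f_{i+1}(n,d)\qquad\text{for all } m\le m_0,\ m\ne i+1.$$
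Theorem 1.5 (i) now gives the first two assertions, and (4.3) gives the last. $\square$

The link with homotopy groups is the following proposition. We use the standard theory of Sullivan models, as in [FHT], Sections 12, 14 and 15.

**Proposition 4.5.** *Let $X$ be simply connected, $n\ge2$, and $2\le k\le2n-2$. Then*
$$\Big|\operatorname{rk}\pi_k(X^{[n]})-\sum_{j\ge1}\beta_{j,k+j}(n)\Big|\le b_2+2.$$

*Proof.* The manifold $X^{[n]}$ is simply connected by [Bea], Section 6. It is compact Kähler, hence formal [DGMS]. So its rational homotopy groups can be computed from a Sullivan model of $\mathbb H_n$ with zero differential.

Since $b_1=0$, the space $V$ lies in even degrees and has dimension at most $b_2+2$ in each. Choose a minimal relative Sullivan model
$$(\Lambda,0)\longrightarrow(\Lambda\otimes\operatorname{Sym}Z,\partial)\xrightarrow{\ \simeq\ }(\mathbb H_n,0),$$
where $\operatorname{Sym}$ denotes the free supercommutative algebra. The middle term is a semifree resolution of $\mathbb H_n$ over $\Lambda$. So the minimal Sullivan algebra $(\operatorname{Sym}Z,\bar\partial)$ obtained by applying $\mathbb Q\otimes_\Lambda-$ satisfies
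$$\dim H^l(\operatorname{Sym}Z,\bar\partial)=\sum_{j\ge1}\beta_{j,l+j}(n)\qquad\text{for } l>0.$$

By Theorem 1.5 (ii) with $m=j+1$, for $j\ge1$ we have
$$\beta_{j,l+j}(n)\ne0\quad\Longrightarrow\quad l\ge\frac{2j}{j+1}\,n\ge n. \tag{4.6}$$
So this cohomology vanishes for $0<l<n$, and minimality forces $Z^l=0$ for $l<n$. The decomposable elements of $\operatorname{Sym}Z$ then have degree at least $2n$. Hence $Z^k\cong H^k(\operatorname{Sym}Z,\bar\partial)$ for $2\le k\le2n-2$.

Finally, $\operatorname{rk}\pi_k(X^{[n]})$ is the dimension of the $k$-th cohomology of $V\oplus Z$ for the linear part of $\partial$. This linear part vanishes on $V$ and maps $Z$ to $V$. Therefore
$$\dim Z^k-\dim V^{k+1}\le\operatorname{rk}\pi_k(X^{[n]})\le\dim Z^k+\dim V^k,$$
which proves the proposition. $\square$

*Proof of Theorem 1.4.* For large $n$, Proposition 4.5 applies to each $l\in\{k-1,k,k+1\}$. Since $s<1$, (4.6) shows that only boundedly many $j$ contribute to $\sum_j\beta_{j,l+j}(n)$.

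The degree $k+i$ is even, so (4.3) holds for $d=k+i$. For $j\ne i$, Theorem 1.5 (i) and (4.4) give
$$\beta_{j,l+j}(n)\le f_{j+1}(n,l+j)=O(e^{-\delta\sqrt n})\,f_{i+1}(n,k+i).$$
The term with $j=i$ vanishes when $l=k\pm1$, because $l+i$ is then odd and $b_1=0$. When $l=k$, it is given by Theorem 1.3. $\square$

We end with two remarks. The first shows that the purity in Theorem 1.3 cannot be exact in general.

**Remark 4.7.** Suppose that $b_1=0$ and that $X$ has a nonzero holomorphic $2$-form $\sigma$. Then $\beta_{1,2h}(n)\ne0$ for all $n/2<h\le n+1$.

To see this, extend scalars to $\mathbb C$ and choose $S$ compatible with the Hodge decomposition and containing $\sigma$. All the constructions above respect the grading by $p-q$, so Theorem 1.5 (i) holds separately for each value of $p-q$.

Put $a=2h-n-1\ge 0$. The reduced monomial $t_1^{-1}t_2^{\,n+1-h}(x_1^\sigma)^a$ lies in $(\mathcal L_2)_{n,2h}$ and has $p-q=2a$. By (3.9), a reduced monomial in $(\mathcal L_3)_{n,2h}$ has at most $3h-2n-3<a$ factors $x_j^\alpha$ with $|\alpha|=2$, and so has $p-q<2a$. Since $f_1(n,2h)=0$, the lower bound in Theorem 1.5 (i) is positive for $p-q=2a$.

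**Remark 4.8.** Theorems 1.3 and 1.5 also hold for the affine plane, the case studied in [LS1, BCP]. There $H^*(X)=\mathbb Q$, and Lemma 3.3 holds without lower terms by Lehn's formula (see [LS1], formula (18)). The rest of the proof is the same. One takes $b_1=0$ and $c=1$, and replaces (1.2) by
$$y^{m(m-1)}\prod_{1\le j<m}(1-y^{2j})^{-1}\prod_{j\ge1,\ m\nmid j}(1-y^{2j})^{-1}.$$
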